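\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\A{\mathcal A}\def\C{\mathcal C}\def\G{\mathcal G}\def\h{\mathcal H}
\def\cS{\mathcal S}\def\X{\mathcal X}\def\Z{\mathcal Z}
\def\PP{\mathbb P}\def\E{\mathbb E}\def\e{\epsilon}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Hamilton $\ell$-cycles when $k-\ell$ divides $k$]{Minimum degree thresholds for Hamilton $\ell$-cycles in $k$-uniform hypergraphs when $k-\ell$ divides $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k-\ell$ divide $k$. We prove that the asymptotic minimum $d$-degree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs is $\max\{1/2,\,1-(1-1/k)^{k-d}\}$, the threshold for perfect matchings, for every $d$ if $k-\ell\ge Ck^{2/3}\log k$. For $d\le 0.3k$, and so for vertex degree, we only need $k-\ell\ge C\sqrt k$. The latter condition is best possible up to the absolute constant $C$.
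\end{abstract}
\maketitle

\section{Introduction}
Dirac's theorem gives the minimum degree that forces a Hamilton cycle in a graph. Finding its analogues for hypergraphs is a central problem of extremal combinatorics, surveyed in \cite{RR}.

A \emph{$k$-graph} is a hypergraph whose edges have size $k$. For $1\le\ell<k$, a \emph{Hamilton $\ell$-cycle} is a cyclic ordering of all the vertices, together with a cyclic sequence of edges that are intervals, each obtained by shifting the previous one by $k-\ell$ places. The cases $\ell=1$ and $\ell=k-1$ are called \emph{loose} and \emph{tight}. For $1\le d<k$, let $\delta_d(\h)$ be the least number of edges of $\h$ through a set of $d$ vertices. The \emph{threshold} $h_d^\ell(k)$ is the least $\delta$ such that, for every $\mu>0$ and every large $n$ divisible by $k-\ell$, each $n$-vertex $k$-graph with $\delta_d(\h)\ge(\delta+\mu)\binom{n-d}{k-d}$ has a Hamilton $\ell$-cycle.

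\subsection{Hamilton cycles and perfect matchings}
The thresholds for $d=k-1$ were found by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and by K\"uhn, Mycroft and Osthus \cite{KMO}. Smaller $d$ is harder. Bu\ss, H\`an and Schacht \cite{BHS} proved that $h_1^1(3)=7/16$. Han and Zhao \cite{HZ} made this exact and asked about the other values of $k,\ell,d$. For tight cycles the threshold is known when $d\ge k-3$ \cite{RRRSS,PRRS,LS22,LSV}, and Lin, Wang, Zhang and Zhou \cite{LWZZ} recently found it when $k-d$ is odd and $d$ is at least a constant times $\sqrt{k-d}$. When $k-\ell$ does not divide $k$, Lang and Sanhueza-Matamala \cite{LS25} reduced the problem to one about connected fractional tilings and solved it for $d=k-2$.

We consider the case in which $k-\ell\ge2$ divides $k$. Here the threshold is known to be $1/2$ for $d\ge\ell$. This is due to H\`an, Han and Zhao \cite{HHZ} for $\ell=k/2\ge3$, and to Lang and Sanhueza-Matamala \cite{LS25} in general. If $k\mid n$, then such a Hamilton cycle contains a perfect matching. The threshold for perfect matchings follows from a reduction of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov and the recent proofs of Feige's conjecture; see \cite{MS} for an exposition.

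\begin{theorem}\cite{AFHRRS,Fu,NW}
For $1\le d<k$, the asymptotic minimum $d$-degree threshold for perfect matchings in $k$-graphs is $\max\{1/2,\,1-(1-1/k)^{k-d}\}$.
\end{theorem}

R\"odl and Ruci\'nski \cite{RR} conjectured that tight Hamilton cycles have the same threshold, and Han and Zhao \cite{HZ16} disproved this. We show that the prediction is correct for $\ell$-cycles once $k-\ell$ is large enough.

\begin{theorem}[Main Result]\label{main}
There is an absolute constant $C$ with the following property. Let $1\le d,\ell<k$, where $k-\ell$ divides $k$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $k-\ell\ge C\sqrt k$ and $d\le0.3k$, or
\item $k-\ell\ge Ck^{2/3}\log k$.
\end{enumerate}
Then
\[
h_d^\ell(k)=\max\Big\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-d}\Big\}.
\]
\end{theorem}

In particular, this determines vertex degree thresholds for Hamilton cycles in infinitely many uniformities. From now on we write
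\[
s=k-\ell,\qquad q=k/s,\qquad \tau=1-(1-1/k)^{k-d},\qquad \delta=\max\{1/2,\tau\}.
\]
Known constructions give the lower bound and show that $\sqrt k$ is the right order in (i). The last one below is due to Han and Zhao \cite{HZ16}.

\begin{proposition}\label{lower}
Let $s\mid k$. Then $h_d^\ell(k)\ge\delta$. If $s\le0.4\sqrt{k-d}$, then $h_d^\ell(k)\ge0.68>\delta$.
\end{proposition}

\begin{proof}
Let $2k\mid n$. Take either all $k$-sets that meet a fixed set of size $n/k-1$, or all $k$-sets that have even intersection with a fixed set of odd size $n/2+O(1)$. Neither $k$-graph has a perfect matching, and their relative minimum $d$-degrees tend to $\tau$ and $1/2$.

Next let $|X|=n/2$, and take all $k$-sets $e$ such that $|e\cap X|$ is not one of the $s$ integers $\lfloor k/2\rfloor,\dots,\lfloor k/2\rfloor+s-1$. Along an $\ell$-cycle, $|e\cap X|$ changes by at most $s$ in each step, so it stays on one side of this gap. Its average over a Hamilton $\ell$-cycle would be $k/2$, which is impossible. The relative minimum $d$-degree is at least $1-s\sqrt{2/(\pi(k-d))}-o(1)$. Finally, $\delta<1-1/e<0.68$.
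\end{proof}

The upper bound rests on a structural theorem. Split $[k]$ into consecutive intervals $I_1,\dots,I_q$ of size $s$, called \emph{blocks}. Let $\G$ be a $k$-graph on $V$. For $A\subseteq V$ with $|A|=k-t$, the \emph{link} $L(A)$ is the set of tuples in $V^t$ whose entries form an edge with $A$. Put $\rho(A)=|L(A)|/|V|^t$.

\begin{definition}
An \emph{ordered edge} is a member of $L(\emptyset)$. Two ordered edges are \emph{adjacent} if they agree outside one block, and a \emph{component} is a connected class under this relation. For a component $\C$, let $\hat\C$ be the $k$-graph on $V$ formed by the edges that have an ordering in $\C$. We call $\G$ \emph{dense} if $|V|\ge m_0$ and $\rho(A)>\delta$ whenever $|A|\le d$. Here $m_0=m_0(k)$ is a sufficiently large constant.
\end{definition}

\begin{theorem}[Component Theorem]\label{comp}
Assume the hypotheses of Theorem~\ref{main} and $d\le k/3$. One can assign to every dense $k$-graph $\G$ a component $\C=\C(\G)$ such that
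\begin{enumerate}[{\rm (C1)}]
\item $\C(\G-v)\subseteq\C(\G)$ whenever $\G-v$ is dense;
\item $\C$ is invariant under all permutations of the blocks;
\item for any two vertices, some $(k-1)$-set forms an edge of $\hat\C$ with each of them, and more than half of the tuples in $V^{k-1}$ extend to an edge of $\hat\C$ by adding one vertex;
\item $\hat\C$ has a perfect fractional matching.
\end{enumerate}
\end{theorem}

We briefly describe the proof. Passing from Theorem~\ref{comp} to a Hamilton cycle uses established ideas: absorption \cite{RRS}, lattices of edge vectors \cite{KM}, and consistent components in random samples as in the Hamilton frameworks of \cite{LS24,LS25}.

The new difficulty is that a walk cannot move a vertex from one block to another, so different orderings of one edge may lie in different components. We show that for many edges, all but a few of the vertices can be rearranged inside a component, subject at most to a parity condition. After that any small set of coordinates can be changed in one step, and isoperimetry gives a component that contains an ordering of almost every edge. (Isoperimetry was used for tight components in \cite{LWZZ}.) To determine the threshold we cannot afford to lose even the few remaining edges. At density $\tau$ we pay for them with a new error term in Feige's inequality. At density $1/2$ we use a symmetry between four links.

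Section~\ref{sec:main} derives Theorem~\ref{main} from Theorem~\ref{comp}. Section~\ref{sec:prob} contains the probabilistic inequalities, Section~\ref{sec:comp} proves Theorem~\ref{comp}, and Section~\ref{sec:rem} lists what remains open.

\subsection{Notations}
Unless stated otherwise, $\PP$ is the uniform measure on a power of $V$. A subset of $V^t$, or a function on it, is \emph{symmetric} if it is invariant under permuting coordinates. The \emph{slice} of $L\subseteq V^t$ at $u$ is $\{x:(u,x)\in L\}$. Logarithms are natural, and $\phi(\gamma)=\gamma/\log(e/\gamma)$ for $0<\gamma\le1$.

A \emph{walk} is a sequence of members of $V^s$ in which any $q$ consecutive ones form an ordered edge. These ordered edges are its \emph{windows}, and the first and last windows are its \emph{ends}. A \emph{path} is a walk with no repeated vertex. If consecutive terms in a list of ordered edges are equal or adjacent, then their concatenation is a walk, because every window is a rotation of one of the terms.

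\section{Proof of Theorem \ref{main}}\label{sec:main}
By averaging, $h_d^\ell(k)$ is nonincreasing in $d$. Our hypotheses force $k$ to be large, so $\tau<1/2$ for $d=\lfloor k/3\rfloor$. By Proposition~\ref{lower} it is therefore enough to prove the upper bound for $d\le k/3$.

Fix $\mu>0$. Let $\h$ be a $k$-graph on $V$ with $\delta_d(\h)\ge(\delta+\mu)\binom{n-d}{k-d}$, where $n=|V|$ is large and divisible by $s$. Constants in this section may depend on $k$ and $\mu$, but not on $n$ or $\h$.

\subsection{Auxiliary lemmas and Proof of Theorem \ref{main}}
Put $\nu=\mu/(4k)$, and call $U\subseteq V$ \emph{large} if $|V\setminus U|\le\nu n$. A sequence $S$ of vertices is \emph{dense} if its entries are distinct and induce a dense $k$-graph. We then write $\C(S)$ for the component given by Theorem~\ref{comp}. Let $N\le2\log n$ be at least a large constant. By McDiarmid's inequality and a union bound over the sets of at most $d$ entries, $N$ independent vertices, each uniform on some large set, form a dense sequence with probability at least $1-e^{-\sqrt N}$.

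Say that $T\in V^{\lfloor\log n\rfloor}$ \emph{suits} $S\in V^m$ if every interval of $ST$ that has length at least $m$ and starts in one of the first $m+1$ places is dense. Call $S$ \emph{good} if at least two thirds of all $T$ suit it. By Markov's inequality, for large $U$,
\begin{equation}\label{good}
\text{a random $S\in U^m$ is good with probability at least }1-3\sum_{N\ge m}(m+1)e^{-\sqrt N}.
\end{equation}
This tends to $1$ with $m$. An ordered edge $x$ is \emph{$\eta$-connectable} if, for some $m\le1/\eta$, there are at least $\eta n^m$ good $S\in V^m$ such that both $xx'$ and $x'x$ are walks for some $x'\in\C(S)$. We say that these $S$ \emph{support} $x$.

\begin{lemma}[Reservoir Lemma]\label{res}
For all $\alpha,\eta>0$ there are $\alpha'>0$ and a family of disjoint tuples covering at most $\alpha n$ vertices with the following property. For any disjoint $\eta$-connectable $x,y$, at least $\alpha'n$ members $Q$ of the family make $xQy$ a path.
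\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{abs}
There is $0<\beta<\nu$ such that, for every set $R$ of at most $\beta n$ vertices, $\h-R$ contains a path $P_0$ on at most $\nu n/2$ vertices, with $\beta$-connectable ends and the following property. If $W\subseteq V\setminus V(P_0)$, $|W|\le\beta n$ and $s$ divides $|W|$, then some path with the same ends has vertex set $V(P_0)\cup W$.
\end{lemma}

\begin{lemma}[Path-tiling Lemma]\label{til}
For every $\gamma>0$ there is $\eta>0$ such that the following holds for every fixed $N\ge2$. Each large set $U$ contains disjoint paths on $kN$ vertices, with $\eta$-connectable ends, that cover all but at most $\gamma n$ vertices of $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\beta$ from Lemma~\ref{abs}, and $\eta\le\beta$ from Lemma~\ref{til} with $\gamma=\beta/2$. Apply Lemma~\ref{res} with $\alpha=\beta/2$, and let $R$ be the set of covered vertices. Take $P_0$ from Lemma~\ref{abs}. Apply Lemma~\ref{til} to $V\setminus(R\cup V(P_0))$ with $N\ge2/\alpha'$. Together with $P_0$ we have fewer than $\alpha'n$ paths, so distinct tuples of the reservoir join them into an $\ell$-cycle. At most $\beta n$ vertices are left, and their number is divisible by $s$. We absorb them into $P_0$.
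\end{proof}

\subsection{Proofs of the auxiliary lemmas}
We use two standard tools. The first is supersaturation \cite{ES}. For fixed $m,N$, a set $\cS\subseteq V^m$ of size $\Omega(n^m)$ contains $\Omega(n^{mN})$ \emph{boxes} $V_1\times\dots\times V_m$, where the $V_i$ are disjoint $N$-sets.

This turns walks into paths. Suppose that each $S\in\cS$ comes with a walk of bounded length whose vertices are entries of $S$, except for some prescribed vertices that occur once. By the pigeonhole principle we may assume that all these walks use the coordinates of $S$ in the same pattern. Given a box that avoids the prescribed vertices, replace the occurrences of coordinate $i$ by distinct members of $V_i$. No coordinate occurs twice in a window, so each new window is the corresponding window for some $S$ in the box. Hence the result is a path. If it has $j$ unprescribed vertices, we obtain $\Omega(n^j)$ paths in this way. We call this \emph{lifting}.

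The second tool is the random selection from \cite{RRS}.

\begin{fact}\label{select}
For all $\zeta,\alpha>0$ there is $\alpha'>0$ with the following property. Suppose that each of at most $n^{2k}$ families consists of at least $\zeta n^j$ members of $V^j$, for its own $1\le j\le1/\zeta$. Then one can choose disjoint members, covering at most $\alpha n$ vertices, with at least $\alpha'n$ from every family.
\end{fact}

\begin{proof}
Choose each member of length $j$ independently with probability $\lambda n^{1-j}$, for a small constant $\lambda$. With positive probability we choose $O(\lambda n)$ members, with $O(\lambda^2n)$ intersecting pairs, and at least $\lambda\zeta n/2$ from every family. Delete the intersecting pairs.
\end{proof}

\begin{claim}\label{fine}
For all $m$ and $\gamma>0$ there is $\eta>0$ such that, for all but at most $\gamma n^m$ good $S\in V^m$, every member of $\C(S)$ is $\eta$-connectable.
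\end{claim}

\begin{proof}
Otherwise there are $\gamma m^{-k}n^m$ good sequences $S$ in which the same $k$-tuple of coordinates gives a member $x(S)$ of $\C(S)$ that is not $\eta$-connectable. Their boxes with $N=2$ give $\gamma'n^{2m}$ pairs $(S,S')$ for which $x(S)x(S')$ and $x(S')x(S)$ are walks, where $\gamma'>0$ does not depend on $\eta$. Some $x(S)$ is thus supported by $\gamma'n^m$ sequences. This is a contradiction if $\eta\le\min\{\gamma',1/m\}$.
\end{proof}

\begin{claim}\label{conn}
For every $\eta>0$ there is $\zeta>0$ such that, for any disjoint $\eta$-connectable $x,y$, there are $j\le1/\zeta$ and at least $\zeta n^j$ tuples $Q\in V^j$ for which $xQy$ is a path.
\end{claim}

\begin{proof}
Let $S_1\in V^{m_1}$ support $x$ and $S_2\in V^{m_2}$ support $y$. At least a third of all $T$ suit both. Let $T'$ consist of the first $\max\{m_1,m_2\}$ entries of such a $T$. Repeated use of (C1) shows that $\C(S_iT')$ contains both $\C(S_i)$ and $\C(T')$. So there is a walk $xQy$ of bounded length in which $Q$ uses only entries of $S_1S_2T'$. This holds for a positive proportion of all sequences $S_1S_2T'$, and lifting proves the claim.
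\end{proof}

Lemma~\ref{res} follows from Claim~\ref{conn} and Fact~\ref{select}.

\begin{proof}[Proof of Lemma~\ref{abs}]
Fix an $s$-set $W$. An \emph{absorber} for $W$ is a path $P$ disjoint from $W$ such that some path with the same ends has vertex set $V(P)\cup W$. By \eqref{good}, Claim~\ref{fine} and concentration, there are $m,\eta$, independent of $W$, such that at least half of all $S\in V^m$ have the following properties. The sequence $S$ is good and avoids $W$, all members of $\C=\C(S)$ are $\eta$-connectable, and each $w\in W$ forms an edge with more than half of the $(k-1)$-tuples of entries of $S$. Fix such an $S$. By (C3), for each $w\in W$ there are $e_w\in\C$ and an entry $v_w$ of $e_w$ that can be replaced by $w$ to give an edge.

Fix $x=(B_1,\dots,B_q)\in\C$. Let $T_0$ be a walk from $x$ to $x$ that is a concatenation of successively equal or adjacent members of $\C$, with every member occurring as a term. By (C2), $(B_2,\dots,B_q,B_1)\in\C$. Take a walk of the same kind from this ordered edge to $x$, and put $B_1$ in front of it. The resulting walk $T_1$ also goes from $x$ to $x$.

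Let $\mathbf t_i$ be the vector that counts the occurrences of each vertex in $T_i$. The coordinate sum of $\mathbf t_1-\mathbf t_0-\sum_{w}\mathbf 1_{v_w}$ is divisible by $k$. By (C3), every integer vector with this property is an integer combination of incidence vectors of members of $\C$. So by repeating terms of $T_0$ and $T_1$ we can arrange that $\mathbf t_1=\mathbf t_0+\sum_w\mathbf 1_{v_w}$.

For each $w$, insert three further copies of $e_w$ beside a term $e_w$ in both walks. In $T_1$, replace $v_w$ by $w$ in the middle copy. We still have two walks from $x$ to $x$, and they now use every entry of $S$ equally often. Lift them together, using the same vertices for both and the same lifts of the ends. This gives $\Omega(n^j)$ absorbers for $W$, of some bounded order $j$ and with $\eta$-connectable ends.

Take $\alpha>0$ small, and then $\beta>0$ much smaller. At least half of these absorbers avoid $R$. Fact~\ref{select} gives disjoint absorbers in $\h-R$ that cover at most $\alpha n$ vertices and include $\beta n$ absorbers for every $s$-set. By Claim~\ref{conn} we can join them greedily into a path $P_0$ in $\h-R$ on $O(\alpha n)\le\nu n/2$ vertices. To absorb a set, split it into $s$-sets and use a different absorber for each.
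\end{proof}

\begin{proof}[Proof of Lemma~\ref{til}]
By \eqref{good} and Claim~\ref{fine} there are $m,\eta$ such that, with probability at least $1-\gamma/2$, a random $S\in U^m$ is good and all members of $\C(S)$ are $\eta$-connectable. For such $S$ let $\omega_S$ be the fractional matching from (C4). For other $S$ let $\omega_S=0$. Then $\omega=(|U|/m)\,\E\,\omega_S$ is a fractional matching on $U$ of total weight at least $(1-\gamma/2)|U|/k$. Each edge has weight at most $(m/|U|)^{k-1}$. Its support lies in the $k$-graph $\h^*$ of edges in $U$ that have an $\eta$-connectable ordering.

Apply the weak regularity lemma \cite{Chung} to $\h^*$ with a parameter $\lambda\ll\gamma,1/m$. It gives boundedly many disjoint clusters of equal, linear size such that all but $O(\lambda n^k)$ edges lie across $k$-tuples of clusters with the following property: any subsets that contain a $\lambda$-fraction of each of the $k$ clusters span $k$-partite density at least $\lambda$. The other edges have total weight $O(\lambda m^kn)$.

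For each such $k$-tuple $T$ of clusters, let $\omega(T)$ be the weight of the edges across it. We greedily choose $\lfloor(1-\lambda)\omega(T)/N\rfloor$ paths, each using $N$ new vertices from every cluster of $T$. This is possible because a $\lambda$-fraction of each cluster is always unused. The unused vertices of $T$ therefore span $\Omega(n^k)$ connectable ordered edges that visit the clusters in the same order. These contain a box, and $N$ disjoint members of the box concatenate to the required path. At most $\gamma n/2+O(\lambda m^kn)+O(1)\le\gamma n$ vertices of $U$ remain.
\end{proof}

\section{Probabilistic inequalities}\label{sec:prob}

\subsection{Feige's inequality with an error term}
Without its last term, the next lemma is the identically distributed case of Feige's inequality \cite{Fu,NW}. The quantities $r$ and $\beta$ in the proof are taken from the argument of Milojevi\'c and Sudakov \cite{MS}, which builds on Ling \cite{Ling} and on the cap moves of \cite{HN}. We replace its discrete moves by exponential tilting.

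\begin{lemma}\label{feige}
There is an absolute constant $c_0>0$ with the following property. Let $2k/3\le t<k$, let $X:V\to[0,\infty)$ have mean at most $1$, and put $S(x)=\sum_{i=1}^tX(x_i)$. Let $\A\subseteq\{S\ge k\}$ be symmetric, and suppose that every slice of $\A$ has measure at most $1-\gamma$, where $\gamma>0$. Then
\[
\PP(\A)\le1-(1-1/k)^t-c_0\,\phi(\gamma).
\]
\end{lemma}

\begin{proof}
Write $\tau=1-(1-1/k)^t$, so that $0.48<\tau<1-1/e$. We may assume that $\PP(\A)\ge0.45$. Let $E=\{S<k\}$.

\smallskip\noindent\textbf{Step 1.} For any bounded random variable $Y\ge0$ and any real $c$,
\begin{equation}\label{one}
\Cov(Y,\min\{Y,c\})\le\PP(Y<c)\Var Y+\E Y\cdot\Cov(Y,\mathbf 1_{Y\ge c}).
\end{equation}
This is clear if $\lambda=\PP(Y<c)$ is $0$ or $1$. Otherwise let $a,w$ be the mean and variance of $Y$ given $Y<c$, and let $A$ be its mean given $Y\ge c$. The left side equals $\lambda w+\lambda(1-\lambda)(A-a)(c-a)$. The last covariance equals $\lambda(1-\lambda)(A-a)$, and $\Var Y\ge\lambda w+\lambda(1-\lambda)(A-a)^2$. So the right side minus the left side is at least
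\[
\lambda(1-\lambda)\big((A-a)(A-c+a)-w\big).
\]
This is nonnegative, since $w\le a(c-a)$ and $A\ge c$.

\smallskip\noindent\textbf{Step 2.} For $\theta\ge0$ let $\PP_\theta$ be the product measure with density proportional to $e^{-\theta S}$. Define functions of $\theta$ by
\begin{gather*}
\pi=\PP_\theta(E),\qquad m=\E_\theta X,\qquad \bar S=\E_\theta(S\mid E),\qquad v=\Var_\theta(S\mid E),\\
r=k-\bar S,\qquad \beta=tm-\bar S>0.
\end{gather*}
A subscript $0$ denotes the value at $\theta=0$. Differentiation gives $(\log\pi)'=\beta$, $r'=v$, $\beta'=v-\Var_\theta S$ and $m'\le0$. Also $\pi\to1$ as $\theta\to\infty$, so $\int_0^\infty\beta\,d\theta=\log(1/\pi_0)$.

Apply \eqref{one} to each summand of $S$, conditionally on the others, then average and add. We get $\Cov_\theta(S,\min\{S,k\})\le\pi\Var_\theta S+m\pi\beta$. The left side equals $\pi v+\pi\beta r$. Hence
\begin{equation}\label{ode}
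\beta(r-m)\le-\beta'.
\end{equation}
Put $z=r_0-m_0$. Since $m_0\le1$ and $\beta_0\le tm_0$, we have $z\ge\beta_0+k-1-t\ge\beta_0(k-1)/t>0$. Thus $r-m>0$, and $\beta$ decreases. Put $u=\beta_0-\beta$. Then $t(m_0-m)=u+r-r_0\ge u$, so
\[
r-m\ge z+u/t+(r-r_0),\qquad\text{while}\qquad z+u/t\le r_0.
\]
Let $\theta_1=1/(10r_0)$ and $\Delta=r(\theta_1)/r_0-1\ge0$. By \eqref{ode},
\[
\int_0^\infty\beta\,d\theta+\Delta\int_{\theta_1}^\infty\beta\,d\theta\le\int_0^{\beta_0}\frac{du}{z+u/t}=t\log\Big(1+\frac{\beta_0}{tz}\Big)\le\log\frac1{1-\tau}<1.
\]
As $\pi_0\le0.55$ and $\beta\le r_0$, the second integral is at least $\log(1/0.55)-0.1>0.4$. So $\Delta\le2.5$ and $\pi_0\ge(1-\tau)e^{0.4\Delta}\ge1-\tau+\Delta/10$.

The density of $\PP_\theta(\cdot\mid E)$ with respect to $\PP(\cdot\mid E)$ is $\exp\big(\theta(k-S)-\int_0^\theta r\big)$. For $\theta\le\theta_1$ it is at least $e^{-0.35}>1/2$, so $v\ge v_0/2$. Integrating $r'=v$ gives $\Delta\ge v_0/(20r_0^2)$. Therefore $\pi_0>1/e$ and
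\begin{equation}\label{slack}
\tau-\PP(\A)\ge\PP(E^c\setminus\A)+\frac{v_0}{200r_0^2}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} Replace the points of $V$ by subintervals of $[0,1]$, so that $X$ becomes a nondecreasing step function. Put $\alpha=1/(100t)$.

First suppose that $X(1-\alpha)-X(\alpha)<r_0/100$. We show that $v_0>10^{-5}r_0^2$, which suffices by \eqref{slack}. Truncate the summands to $[X(\alpha),X(1-\alpha)]$ and call their sum $S'$. Then $\PP(S'\ne S)\le0.02$. If $v_0\le10^{-5}r_0^2$, Chebyshev's inequality on $E$ gives $\PP(|S'-\bar S_0|\le r_0/100)\ge0.31$. Also $\PP(S'\ge\bar S_0+r_0)\ge0.43$, so $\Var S'\ge r_0^2/9$. By the Berry--Esseen theorem, $S'$ lies in any given interval of length $r_0/50$ with probability less than $0.1$, a contradiction.

Now suppose that $X(1-\alpha)-X(\alpha)\ge r_0/100$. Let $N=\lceil\log(e/\gamma)\rceil$. Let $\Omega$ be the set of $x$ such that $x_1$, and fewer than $N$ other coordinates, lie in $[0,\alpha]\cup[1-\alpha,1]$. The function
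\[
f=\mathbf 1_{E^c\setminus\A}+\mathbf 1_E\,(S-\bar S_0)^2/r_0^2
\]
is symmetric, so \eqref{slack} gives $t\,\E(f\mathbf 1_\Omega)\le N\,\E f\le200N(\tau-\PP(\A))$.

The points $x\in\Omega\setminus\A$ with $x_1\ge1-\alpha$ have measure at least $\alpha(\gamma-0.02^N)\ge\alpha\gamma/2$. Pair each with $x'=(1-x_1,x_2,\dots,x_t)\in\Omega$. Either $f(x)=1$, or both points lie in $E$ and $S(x)-S(x')\ge r_0/100$. In both cases $f(x)+f(x')\ge200^{-2}$. So $t\,\E(f\mathbf 1_\Omega)\ge\gamma/200^3$, and $\tau-\PP(\A)\ge\gamma/(200^4N)$.
\end{proof}

\subsection{Product spaces}
For the Hoeffding decomposition, the Efron--Stein inequality and the properties of entropy used here, see \cite{BLM,OD}.

\begin{lemma}\label{diff}
Let $\psi:V^t\to\mathbb R$ be symmetric, and let $g$ be obtained by averaging $\psi$ over $h\le t-2$ coordinates. Let $\Delta_1$ be the change in $g$ when one coordinate is resampled, and let $\Delta_2$ be the mixed second difference when two are resampled. Then $\E\Delta_j^2\le2^j\Var\psi/\binom{h+j}{j}$ for $j=1,2$.
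\end{lemma}

\begin{proof}
Let $\psi=\sum_{T\subseteq[t]}\psi_T$ be the Hoeffding decomposition. Let $Z_0$ be the set of resampled coordinates, and let $Z$ be its union with the averaged ones. Then $\E\Delta_j^2=2^j\sum_{T\cap Z=Z_0}\|\psi_T\|_2^2$. By symmetry the sum is the same for every $j$-subset $Z_0$ of $Z$, and these sums add up to at most $\Var\psi$.
\end{proof}

\begin{lemma}\label{iso}
Let $\X\subseteq V^p$ be nonempty, let $b$ be a positive integer, and let $\X^+$ be the set of points within Hamming distance $b$ of $\X$. Then
\[
\PP(\X)\log\frac1{\PP(\X^+)}\le\frac{2p}{b^2}\,\PP(\X^+)\qquad\text{and}\qquad\PP(\X)\big(1-\PP(\X^+)\big)\le e^{-b^2/p}.
\]
\end{lemma}

\begin{proof}
The second inequality is \cite[Proposition 2.1.1]{Tal}. For the first, let $f=\max\{0,1-\mathrm{dist}(\cdot,\X)/b\}$, and let $f_i$ be the maximum of $f$ over coordinate $i$. Subadditivity and the variational formula for entropy give
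\[
\Ent(f^2)\le\sum_i\E\big(f^2\log(f^2/f_i^2)-f^2+f_i^2\big)\le2\sum_i\E(f_i-f)^2\le\frac{2p}{b^2}\PP(\X^+).
\]
Here we used $u^2\log u^2-u^2+1\le2(1-u)^2$ for $0\le u\le1$. By Jensen's inequality, $\Ent(f^2)\ge\E f^2\cdot\log(1/\PP(f>0))\ge\PP(\X)\log(1/\PP(\X^+))$.
\end{proof}

\begin{fact}\label{es}
Let $L\subseteq V^t$ be symmetric, where $t\le k$, and let $\Sigma\subseteq V^{t-1}$. If $\PP(\Sigma)\le1/2<\PP(L)$, then $\PP(L\setminus(V\times\Sigma))\ge1/(10k)$.
\end{fact}

\begin{proof}
Otherwise $L$ and $V\times\Sigma$ differ on a set of measure less than $1/(5k)$. By symmetry and the Efron--Stein inequality, $\Var\mathbf 1_L<1/5$. This is impossible, as $1/2<\PP(L)<0.55$.
\end{proof}

\section{The Component Theorem}\label{sec:comp}
Let $\G$ be a dense $k$-graph on $V$, and put
\[
\e=0.003,\qquad\eta=\min\{c_0,\e/4\},\qquad b=\lfloor\e s/100\rfloor.
\]
We take $C$ large in terms of $\e$ and $\eta$. Then $k$ is large and $k/b^2$ is small.

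\subsection{Typical tuples}
A \emph{frame} $y$ assigns distinct vertices to some of the positions in $[k]\setminus I_1$. We also write $y$ for the set of these vertices. The other positions of $[k]\setminus I_1$ are \emph{free}. Let $r$ be their number, and put $p=r+\lfloor0.9s\rfloor$. The frame is \emph{even} if every block has an even number of free positions.

A \emph{filling} is an injection from the free positions to $[p]$. Given $x\in V^p$, a filling extends $y$ to all of $[k]\setminus I_1$ by the corresponding entries of $x$. It \emph{leads to} a component $\C$ if this assignment extends to an ordered edge in $\C$. In that case every ordered edge extending the assignment is in $\C$.

\begin{definition}
A tuple $x\in V^p$ is \emph{$(y,\C)$-typical} if there are $J,K\subseteq[p]$ with $|J|\le2b$ such that every filling that avoids $J$, and gives each block an even number of indices from $K$, leads to $\C$. We call $(J,K)$ a \emph{witness} of size $|J|$. A longer tuple is typical if its first $p$ entries are.
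\end{definition}

In Section~\ref{sec:low} we allow only witnesses with $K=\emptyset$. In Section~\ref{sec:high} we allow any $K$ but use only even frames. In both settings, given two witnesses $(J,K)$ and $(J',K')$, any $r+4$ indices outside $J\cup J'$ contain the image of a filling that obeys both. For even frames, this is seen by pairing the indices inside each of the four classes determined by $K$ and $K'$, and filling the blocks with pairs.

It follows that a tuple is $(y,\C)$-typical for at most one $\C$. If more than half of all tuples are $(y,\C)$-typical, we write $\C_y=\C$ and let $\sigma(y)$ be the proportion that are not. It also follows that, for $A$ disjoint from $y$ with $|A|\le s/20$,
\begin{equation}\label{member}
\text{every $(y,\C)$-typical $x\in L(y\cup A)$ forms an edge of $\hat\C$ with $y\cup A$.}
\end{equation}
Call $x\in V^p$ \emph{flexible} if it is typical for some component with a witness of size at most $b$.

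\begin{claim}\label{giant}
Let $0<\gamma\le1$. If the tuples that are not flexible have measure at most $\min\{10\gamma,1-\e/2\}$, then $\C_y$ exists and
\[
\sigma(y)\le\min\big\{\eta\,\phi(\gamma),\ (4/\e)e^{-b^2/k}\big\}.
\]
\end{claim}

\begin{proof}
Let $\Z$ be the set of tuples that are not flexible. Partition the others into classes $\X_1,\X_2,\dots$ according to their components. Two flexible tuples within distance $2b$ lie in the same class, since some filling obeys both witnesses and uses only coordinates on which the tuples agree. So the sets $\X_j^+$ are disjoint, and $\X_j^+\setminus\X_j\subseteq\Z$.

Let $\X_1^+$ be the largest, and put $\xi=2k/b^2$. For $j\ge2$ we have $\PP(\X_j^+)\le1/2$, so Lemma~\ref{iso} gives $\PP(\X_j)\le4\xi\,\PP(\X_j^+\setminus\X_j)$. Hence
\[
1-\PP(\X_1)\le(1+4\xi)\PP(\Z)\le z:=\min\{11\gamma,1-\e/4\}.
\]
All members of $\X_1^+$ are typical for the component of $\X_1$. The complement of $\X_1^+$ has no point within distance $b$ of $\X_1$. By Lemma~\ref{iso} applied to this complement, its measure is at most $\xi z/\log(1/z)$. This is at most $\eta\phi(\gamma)$ when $\xi$ is small, uniformly in $\gamma$. The other bound follows from $\PP(\X_1)\ge\e/4$ and the second inequality of Lemma~\ref{iso}.
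\end{proof}

\subsection{The case $d\le0.3k$}\label{sec:low}
Call a set or frame \emph{heavy} if its link has measure at least $1/2+\e$. Since $\tau\ge1-e^{-0.7}>1/2+\e$, every set of at most $d$ vertices is heavy.

\begin{lemma}\label{low}
Let $y$ be a frame, and let $A$ be disjoint from $y$ with $|A|\le s/20$. If $y\cup A$ is heavy, then $\C_y$ exists and $\sigma(y)\le\eta\,\phi(1-\rho(y\cup A))$.
\end{lemma}

\begin{proof}
Let $L=L(y\cup A)\subseteq V^t$, $\gamma=1-\PP(L)$ and $h=t-p+1\ge s/20$. Note that $\gamma>0$, as $L$ contains no tuple with a repeated entry. For $x\in V^p$ let $x_{-i}$ be $x$ without coordinate $i$. Put $\Lambda_i=\{z\in V^h:(x_{-i},z)\in L\}$ and $g_i=\PP(\Lambda_i)$, and let $J=\{i:g_i\le1/2\}$.

We claim that $x$ is flexible if $|J|\le b$. Consider a filling that avoids $J$, and an unused index $i\notin J$. The filling leads to a component, because $\Lambda_i\ne\emptyset$. If $j$ is a used index, there is $z\in\Lambda_i\cap\Lambda_j$. Fill $I_1$ with $A$, $z$ and the unused entries of $x$ other than $x_i$. This gives an ordered edge, and so does replacing $x_j$ by $x_i$ in it. Thus replacing $j$ by $i$ in the filling does not change the component. Since $p-|J|>r$, such replacements connect all fillings that avoid $J$. This proves the claim.

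By Markov's inequality, $g_1<(1+\e)/2$ has probability at most $2\gamma/(1-\e)\le1-\e$. If $g_1\ge(1+\e)/2$ and $|J|>b$, then $\sum_i(g_i-g_1)^2>b\e^2/4$. By Lemma~\ref{diff} this has probability at most $160k\gamma/(sb\e^2)\le\e\gamma/2$. So Claim~\ref{giant} applies.
\end{proof}

\begin{claim}\label{freeze}
If a heavy frame $y'$ is obtained from a heavy frame $y$ by assigning a vertex $u$ to a free position $j$, then $\C_{y'}=\C_y$.
\end{claim}

\begin{proof}
Let $x\in V^{r+s}$ be random. With probability at least $2\e$ we have both $x\in L(y)$ and $x_{-1}\in L(y')$. By symmetry among the first $p$ coordinates, the probability that $x$ is $(y,\C_y)$-typical but every witness has $1\in J$ is at most $2b/p$. Since $2\eta+2b/p<2\e$, we can choose $x$ so that, in addition, $x$ is $(y,\C_y)$-typical with $1\notin J$, and $x_{-1}$ is $(y',\C_{y'})$-typical.

Put $x_1$ in position $j$. Fill the other free positions from $x_2,\dots,x_p$, avoiding both witnesses, and put the remaining entries in $I_1$. This ordered edge lies in $\C_y$. Replacing $x_1$ by $u$ gives an adjacent ordered edge in $\C_{y'}$.
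\end{proof}

Let $\C=\C(\G)$ be the component $\C_\emptyset$ of the empty frame. By Claim~\ref{freeze}, $\C_y=\C$ for every frame with at most $d$ vertices. By \eqref{member}, the link of every vertex in $\hat\C$ has measure at least $1/2+\e-\eta>1/2$. This gives (C3).

For (C2), note that a permutation of the blocks maps components to components. Permuting $I_2,\dots,I_q$ preserves the set of fillings of the empty frame that avoid a given $J$, so it fixes $\C$. It remains to exchange $I_1$ and $I_2$.

By averaging, a heavy frame has a heavy extension to any free position. Starting from the empty frame, we fill $I_3,\dots,I_q$ in this way, obtaining a frame $y$, and then fill $I_2$ with a tuple $B_2$. By Claim~\ref{freeze}, all ordered edges $(B_1,B_2,y)$ lie in $\C$. Form a graph on $V^s$ by joining $B$ and $B'$ when $(B,B',y)$ is an ordered edge. Its density exceeds $1/2$. The connected component $\Gamma$ of $B_2$ contains a proportion $\lambda>1/2$ of the vertices. If $\Gamma$ were bipartite, the density would be at most $\lambda^2/2+(1-\lambda)^2\le1/2$. So the bipartite double cover of $\Gamma$ is connected. Hence $(B_1,B_2,y)$ and $(B_2,B_1,y)$ lie in the same component, which proves (C2).

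\subsection{The case $0.3k<d\le k/3$}\label{sec:high}
Now $s\ge Ck^{2/3}\log k$. Put $a=\lceil k^{1/3}\rceil$. As $k\to\infty$ we have $q=o(a)$ and $a=o(b)$. Links may now have measure barely above $1/2$, which is why parity enters the witnesses.

\begin{lemma}\label{high}
Let $y$ be an even frame, and let $A,A'$ be disjoint from $y$ with $|A|=|A'|\le s/20$. Suppose that $L_1=L(y\cup A)$ and $L_2=L(y\cup A')$, as subsets of $V^t$, have measure greater than $1/2$. Put $\gamma=1-\PP(L_1\cup L_2)$. Then $\C_y$ exists and
\[
\sigma(y)\le\min\big\{\eta\,\phi(\gamma),\ \exp(-k^{1/3}\log^2k)\big\}.
\]
If $A=A'=\emptyset$, then with probability at least $0.01$ a random $x\in V^t$ lies in $L(y)$ and is $(y,\C_y)$-typical with a witness of size at most $12a$.
\end{lemma}

\begin{proof}
Put $h=t-p+2\ge s/20$. For $x\in V^p$ and a pair $Q\subseteq[p]$, let
\[
\Lambda_Q=\{(z,c)\in V^h\times\{1,2\}:(x_{-Q},z)\in L_c\}.
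\]
Call $Q$ \emph{open} if $\Lambda_Q$ has uniform measure at least $0.35$. Call $x$ \emph{regular} if $\{1,2\}$ is open and there is a set $J_0\supseteq\{1,2\}$ of at most $a$ indices such that $\{1,i\}$ is open for all $i\notin J_0$, and all but at most $a^2$ pairs outside $J_0$ are open.

\smallskip\noindent\textbf{Step 1.} \emph{The tuples that are not regular have measure at most $\min\{10\gamma,0.95\}$.}

Let $\psi$ be either $\frac12(\mathbf 1_{L_1}+\mathbf 1_{L_2})$ or $\frac12\mathbf 1_{L_1\cup L_2}$. Put $g_{ij}=\E_z\psi(x_{-\{i,j\}},z)$, which is at most the measure of $\Lambda_{\{i,j\}}$. Let $J_0$ consist of $1$, $2$ and those $i$ for which $g_{1i}$ or $g_{2i}$ differs from $g_{12}$ by more than $0.03$. By Lemma~\ref{diff}, $\E(|J_0|-2)=O(q\Var\psi)$. By the same lemma, the expected number of pairs $2<i<j$ with
\[
|g_{ij}-g_{1i}-g_{2j}+g_{12}|>0.03
\]
is $O(q^2\Var\psi)$. If $g_{12}\ge0.44$, $|J_0|\le a$ and there are at most $a^2$ such pairs, then $x$ is regular. So the measure in question is at most $\PP(g_{12}<0.44)+o(\Var\psi)$. By Markov's inequality this is at most $0.95$ for the first choice of $\psi$, and at most $10\gamma$ for the second.

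\smallskip\noindent\textbf{Step 2.} \emph{A regular $x$ is typical for some component, with a witness of size at most $12a$.}

Every filling that avoids an open pair leads to a component. Exactly as in Lemma~\ref{low}, we have the following rule. Suppose that $\Lambda_Q\cap\Lambda_{Q'}\ne\emptyset$, and that a filling avoids $Q$ and uses all of $Q'\setminus Q$ in one block. Then replacing these indices by $Q\setminus Q'$ does not change the component.

Write $\Lambda_i=\Lambda_{\{1,i\}}$ for $i\notin J_0$. Greedily choose a set $T$ of at most $100$ such indices so that every $\Lambda_i$ has measure at most $0.01$ outside $\Lambda=\bigcup_{j\in T}\Lambda_j$. Join $i,i'\notin J_0\cup T$ if $\Lambda_i\cap\Lambda_{i'}\cap\Lambda\ne\emptyset$. Each $\Lambda_i\cap\Lambda$ has measure greater than $1/3$, so this graph has at most two connected classes $K,K'$. We take $|K|\le|K'|$, with $K$ possibly empty.

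Consider fillings that avoid $J_0\cup T$. Transposing two joined indices $i,i'$ does not change the component. If only one is used, this is the rule. If both are used, take $j\in T$ with $\Lambda_i\cap\Lambda_{i'}\cap\Lambda_j\ne\emptyset$, and replace $i$ by $j$, then $i'$ by $i$, then $j$ by $i'$. So the component depends only on the vector $\mathbf n$ that counts the indices from $K$ in each block. If $|K|\le10a$, then $(J_0\cup T\cup K,\emptyset)$ is the required witness.

Otherwise a random choice gives distinct $i,i'\in K$ and $j,j'\in K'$ such that $\{i,i'\}$, $\{i,j\}$ and $\{j,j'\}$ are open. Two of the three corresponding sets $\Lambda_Q$ meet. Call $\mathbf n$ \emph{admissible} if its entries are even and it comes from a filling that leaves an index of each class unused. Suppose that two admissible vectors differ by $2$ in a single entry. After permuting within the classes, the rule takes us from one to the other, either by one exchange of two indices or by two exchanges of one index. The unused indices supply the common element of $Q$ and $Q'$ in the latter case.

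Apart from parity and the capacity of each block, admissibility says that the sum of the entries lies in a certain interval of length at least $s/2$. So any two admissible vectors are connected by such steps. Indeed, we can always move an entry towards its target, and when both an increase and a decrease are needed, one of them keeps the sum in the interval. Hence $(J_0\cup T\cup\{i,j\},K)$ is a witness.

\smallskip
Claim~\ref{giant} now gives the bounds on $\sigma(y)$. For the last statement, take random $x\in V^p$ and $z\in V^h$. With probability at least $0.35(0.05-\sigma(y))>0.01$, the tuple $x$ is regular and $(y,\C_y)$-typical, and $(x_{-\{1,2\}},z)\in L(y)$. Replace $x_1,x_2$ by $z_1,z_2$ and append the rest of $z$. The result is uniform on $V^t$, and the witness from Step 2 still applies because $1,2\in J_0$.
\end{proof}

Let $f$ be the largest integer with $f\equiv s\pmod2$ and $(q-1)f<d$. Then $s/4\le f\le2s/3$ and $d-(q-1)f\le2q$. A frame is \emph{standard} if it occupies exactly the first $f$ positions of each of $I_2,\dots,I_q$. Standard frames are even, and by Lemma~\ref{high} each has a component $\C_y$.

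\begin{claim}\label{four}
All standard frames have the same component.
\end{claim}

\begin{proof}
It suffices to compare frames that differ in one position. Let $Y$ be the set of vertices in the other positions. For $u\notin Y$ let $y_u$ be the frame with $u$ in the remaining position, and let $\C_u$ be its component. Write $L_u=L(Y\cup\{u\})$ and $L_{uw}=L(Y\cup\{u,w\})$. All these links have measure greater than $1/2$.

Suppose that $\C_u\ne\C_v$, and let $w\notin Y\cup\{u,v\}$. A member of $L_u\cap L_v$ or of $L_{uw}\cap L_{vw}$ cannot be both $(y_u,\C_u)$-typical and $(y_v,\C_v)$-typical, since a common filling would give adjacent ordered edges in the two components. So
\begin{equation}\label{overlap}
\PP(L_u\cap L_v),\ \PP(L_{uw}\cap L_{vw})\le\sigma(y_u)+\sigma(y_v).
\end{equation}
Take two further vertices $u',v'\notin Y$, and define the positive numbers
\begin{align*}
\alpha&=\PP(L_{uu'}\cap L_{vu'})+\PP(L_{uv'}\cap L_{vv'}),\\
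\alpha'&=\PP(L_{uu'}\cap L_{uv'})+\PP(L_{vu'}\cap L_{vv'}).
\end{align*}
Apply Lemma~\ref{high} to $y_u$ and to $y_v$, with $A=\{u'\}$ and $A'=\{v'\}$. Two sets of measure greater than $1/2$ overlap in more than they leave uncovered, so $\sigma(y_u)+\sigma(y_v)\le\eta\alpha'$. By \eqref{overlap}, $\alpha\le2\eta\alpha'$. If also $\C_{u'}\ne\C_{v'}$, then symmetrically $\alpha'\le2\eta\alpha$, which is impossible.

So no two disjoint pairs both have different components. This means that $\C_v$ is the same for all $v\notin Y$ but at most one. If $u$ were an exception, \eqref{overlap} would give $\PP(L_u\cap L_v)\le k^{-2}$ for all other $v$. Then $L(Y)$ would have measure at most $k^{-2}+1/|V|$ outside $V\times\Sigma$, where $\Sigma$ is the complement of $L_u$. This contradicts Fact~\ref{es}.
\end{proof}

Let $\C=\C(\G)$ be this common component. Given vertices $u,v$, apply Lemma~\ref{high} to a standard frame avoiding them, with $A=\{u\}$ and $A'=\{v\}$. Since $\PP(L_1\cap L_2)>\gamma\ge\sigma(y)$, some member of $L_1\cap L_2$ is typical, and \eqref{member} gives the first part of (C3). Next, averaging \eqref{member} over the standard frames shows that the ordered edges whose underlying sets are not in $\hat\C$ have measure at most $k^{-2}$. The second part of (C3) follows from Fact~\ref{es}, applied to $L(\emptyset)$ and the set of $(k-1)$-tuples that extend to an edge of $\hat\C$.

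Permutations of $I_2,\dots,I_q$ preserve the family of standard frames, so they fix $\C$. The next claim therefore completes the proof of (C2).

\begin{claim}\label{swap}
Some member of $\C$ remains in $\C$ when $I_1$ and $I_2$ are exchanged.
\end{claim}

\begin{proof}
Let $t=r+s$, where $r=(q-1)(s-f)$. Choose the entries of a standard frame $y$ and of $x\in V^t$ independently at random. Call an $f$-set $T\subseteq[t]$ \emph{near} if it arises from $\{t-f+1,\dots,t\}$ by at most $13a$ exchanges. There are at most $k^{26a}$ near sets.

For each of them, let $y^T$ be $y$ with its entries in $I_2$ replaced by $(x_i)_{i\in T}$. Let $x^T$ be the list $(x_i)_{i\notin T}$ followed by the displaced entries of $y$. Then $(y^T,x^T)$ has the same distribution as $(y,x)$. By Lemma~\ref{high} and a union bound, we can fix $y$ and $x\in L(y)$ such that $x$ is $(y,\C)$-typical with a witness $(J,K)$ of size at most $12a$, and $x^T$ is $(y^T,\C)$-typical for every near $T$.

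Choose a near set $T$ that contains $J\cup\{p+1,\dots,t\}$. We may assume that $|K\setminus T|$ is even. Indeed, $[t]\setminus T$ has even size, so otherwise it meets both $K$ and its complement, and one more exchange corrects the parity.

Let $(J',K')$ be a witness for $x^T$. The entries $x_i$ with $i\notin T$ are among the first $p$ entries of $x^T$, so we may view $J'$ and $K'$ as subsets of $[t]\setminus T$. Partition $[t]\setminus T$ into sets $Z_1,\dots,Z_q$ of size $s-f$ so that each $Z_j$ with $j\ne2$ avoids $J'$ and meets both $K$ and $K'$ in an even number of indices. This is possible by pairing, as $s-f\ge2b+4$. Then $|Z_2\cap K|$ is even too.

Extend $y$ by putting $(x_i)_{i\in T}$ in the first $f$ positions of $I_1$, and $(x_i)_{i\in Z_j}$ in the last $s-f$ positions of $I_j$ for every $j$. The witness $(J,K)$ shows that this ordered edge is in $\C$. The witness $(J',K')$ shows that it is in $\C$ after the exchange.
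\end{proof}

\subsection{Proof of Theorem \ref{comp}}
We have defined $\C$ and proved (C2) and (C3) in both cases. For (C1), take a frame $y$ in $\G-v$ that is empty in the first case and standard in the second. Since $|V|$ is large and $\sigma(y)\le\eta$ in both $k$-graphs, some tuple is typical for $\C(\G-v)$ in $\G-v$ and for $\C(\G)$ in $\G$. A common filling shows that the two components share an ordered edge, so $\C(\G-v)\subseteq\C(\G)$.

Suppose that (C4) fails. By Farkas' lemma there is $w:V\to\mathbb R$ with negative total weight such that every edge of $\hat\C$ has nonnegative weight. We normalize as in \cite{AFHRRS}. Let $D$ consist of $d$ vertices of least weight, and let $\theta<0$ be their average weight. Put $X=0$ on $D$ and $X=(w-\theta)/|\theta|$ elsewhere. Then $X\ge0$ and $\E X<1$. Let $\A$ be the link of $D$ in $\hat\C$. Every $x\in\A$ satisfies $\sum_iX(x_i)\ge k$.

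Choose $u\notin D$ to maximize $\rho(D\cup\{u\})$, and call this maximum $1-\gamma$. Then $\gamma>0$ and $1-\gamma\ge\rho(D)$. Every slice of $\A$ has measure at most $1-\gamma$, so Lemma~\ref{feige} gives
\[
\PP(\A)\le\tau-c_0\,\phi(\gamma).
\]
In the first case let $y$ be a frame with vertex set $D$. In the second let $y$ be a standard frame inside $D$. Apply Lemma~\ref{low} or Lemma~\ref{high} with $A=A'=(D\setminus y)\cup\{u\}$, a set of at most $2q+1\le s/20$ vertices. Together with \eqref{member}, this gives
\[
\PP(L(D)\setminus\A)\le\sigma(y)\le c_0\,\phi(\gamma).
\]
Adding the two inequalities, we get $\rho(D)\le\tau$. This contradicts the assumption that $\G$ is dense. \qed

\section{Concluding remarks}\label{sec:rem}
Theorem~\ref{main} is asymptotic in $n$, and the constant $C$ that the proof gives is large, so small uniformities are not covered. Two ranges of divisors $s$ of $k$ also remain.

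If $C\sqrt k\le s<Ck^{2/3}\log k$ and $d>0.3k$, then monotonicity gives only $1/2\le h_d^\ell(k)\le0.51$. We expect the value $\delta$ here too. The exponent $2/3$ comes from the union bound in Claim~\ref{swap}; the other steps of Section~\ref{sec:high} need only that $s/\sqrt k$ is at least a power of $\log k$, after a suitable change of $a$.

If $s\le0.4\sqrt{k-d}$, the threshold is strictly larger than that for perfect matchings by Proposition~\ref{lower}. It is natural to ask whether the constructions of Han and Zhao \cite{HZ16} are optimal there, and at which value of $s/\sqrt{k-d}$ the two thresholds separate.

\end{document}
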